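\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[noend]{algpseudocode}
\usepackage{algorithm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\sfr}{\mathsf{r}}
\newcommand{\sfd}{\mathsf{d}}
\allowdisplaybreaks

\title{Tight Sample Complexity of Online Contention Resolution\\ for Uniform Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An online contention resolution scheme (OCRS) for the $k$-uniform matroid selects at most $k$ of the active elements that arrive in adversarial order, keeping each with probability as large as possible. Let $\gamma_k$ be the best guarantee when the activation probabilities are known, and $\gamma_{k,m}$ the best guarantee from $m$ samples per element. Dughmi, Livanos and Nuti recently showed that $\gamma_{k,1}=1-O(1/\sqrt k)$, and that $\gamma_{k,m}<\gamma_k$ for every $k\ge2$ and every finite $m$.

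We determine the gap up to absolute constants, in both parameters at once: for all $k\ge2$ and $m\ge1$,
\[
\gamma_k-\gamma_{k,m}=\Theta\Big(\frac1{m\sqrt k}\Big).
\]
Thus, for small $\eta$, coming within $\eta$ of the optimum takes $\Theta(1/(\eta\sqrt k))$ samples per element. Our scheme pools the online activations with the samples and needs no advance knowledge of the order. The matching impossibility holds even when the order is known. For the remaining case $m=0$, we show that $1-\gamma_{k,0}=(1+o(1))\sqrt{\ln k/k}$.
\end{abstract}

\medskip
\noindent{\small\textbf{Keywords:} contention resolution; sample complexity; online algorithms; cardinality constraints.}

\section{Introduction}

A contention resolution scheme is handed a random set of \emph{active} elements that is feasible only in expectation, and must extract a feasible subset~\cite{crs}. It is \emph{$c$-balanced} if it keeps every active element with probability at least $c$. Online schemes~\cite{ocrs} decide on each element as it arrives, and are a standard tool for prophet inequalities and stochastic allocation. When at most $k$ elements may be kept and the activation probabilities $p_i$ are known, the problem is solved. Alaei's \emph{magician}~\cite{alaei} is optimal, and Jiang, Ma and Zhang~\cite{jmz} characterized its best guarantee $\gamma_k=1-\Theta(1/\sqrt k)$.

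The magician uses the $p_i$ at every step. Dughmi, Livanos and Nuti~\cite{dln} asked what survives when it is given only $m$ samples of each element. They found that one sample is enough for optimality in random order, and that two are enough in adversarial order when $k=1$. For adversarial order and $k\ge2$, they proved that one sample gives $1-O(1/\sqrt k)$, while no fixed number gives $\gamma_k$. Their impossibility is qualitative, and their guarantee does not improve with $m$. This leaves the following question.

\medskip
\emph{How close to the optimal guarantee can an online scheme come with $m$ samples per element?}

\subsection{Results and Techniques}

Write $\gamma_{k,m}$ for the best balance achievable with $m$ samples per element in adversarial order; Section~\ref{sec:prelim} has the definitions. Our main result strengthens both the single-sample guarantee~\cite[Theorem~4.2]{dln} and the impossibility~\cite[Theorem~5.1 and Corollary~5.2]{dln} to matching bounds.

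\begin{theorem}\label{thm:main}
There is an absolute constant $\delta>0$ such that, for all $k\ge2$ and $m\ge1$,
\[
\frac{\delta}{m\sqrt k}\;\le\;\gamma_k-\gamma_{k,m}\;\le\;\frac{170}{m\sqrt k}.
\]
\end{theorem}

Equivalently, having only $m$ samples multiplies the optimal rejection probability $1-\gamma_k$ by $1+\Theta(1/m)$, whatever the capacity $k\ge 2$. For $0<\eta<\delta/\sqrt k$, the number of samples needed to reach $\gamma_k-\eta$ is therefore $\Theta(1/(\eta\sqrt k))$. Together with our result for $m=0$, this gives the order of $\gamma_k-\gamma_{k,m}$ for every pair $(k,m)$:
\begin{center}
\begin{tabular}{lccc}
\toprule
 & $m=0$ & $m=1$ & $m\ge2$\\
\midrule
$k=1$ & $1/2-1/e$ \cite{oblivious} & in $[0.001,0.02]$ \cite{dln} & $0$ \cite{dln}\\
$k\ge2$ (this paper) & $\Theta(\sqrt{\ln k/k})$ & $\Theta(1/\sqrt k)$ & $\Theta(1/(m\sqrt k))$\\
\bottomrule
\end{tabular}
\end{center}
We do not determine the constant in Theorem~\ref{thm:main} or the exact value of $\gamma_{1,1}$. Unlike the schemes of~\cite{dln}, our $m$-sample scheme is not claimed to be monotone.

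\paragraph{The scheme.}
The samples estimate $\sum_ip_i$ only up to an error of order $\sqrt{k/m}$. Reserving that much capacity would cost about $1/\sqrt{mk}$, so the error has to cancel instead. After an element arrives, we pool its activation with its $m$ samples and keep only the total. Given the totals, the past activations have a \emph{known} product distribution, so a magician can control its rejection probability exactly. We let this probability follow a running estimate of $\sum_ip_i$, rejecting more when the estimate is high and less when it is low. To show that the two effects cancel to first order, we prove that the optimal rejection probability is a log-concave function of the total activation mass. To show that the capacity is never exceeded, we analyze a game played backward in time.

\paragraph{The impossibility.}
We use three instances that differ by moving mass $0$, $\sigma$ or $2\sigma$ from the end of the sequence to its beginning, where $\sigma$ is of order $\sqrt{k/m}$. A nearly optimal scheme must track the magician on all three. This forces a certain non-negative statistic to have almost zero mean on the first instance, and means of a common order on the other two. But the samples cannot separate the instances, and the middle mean is essentially at most a constant times the geometric mean of the outer two. Using three instances rather than two lets the argument handle rare events without a logarithmic loss.

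\paragraph{Zero samples.}
Without samples, the optimal rejection probability is $(1+o(1))\sqrt{\ln k/k}$. So the first sample gains a factor of order $\sqrt{\ln k}$, and all further samples together gain only a constant factor.

\subsection{Additional Discussion of Related Work}

\paragraph{Contention Resolution.}
The closest work is~\cite{dln}. Our impossibility starts from their argument: we reuse their passage to a continuous limit and their idea of changing the mass of a prefix. Our scheme applies the threshold rule of~\cite{alaei} to a conditional distribution. The benchmark functions of Section~\ref{sec:known}, and the fact that Poisson arrivals are the worst case, come from~\cite{jmz}; the same constants had appeared in work of Wang, Truong and Bank~\cite{wtb}. Other schemes for known probabilities are given in~\cite{dw,stationary}. For general matroids, constantly many samples do not give constant balance~\cite{oblivious}, and nearly tight bounds on the number needed appear in~\cite{fu-samples,fsz-samples}.

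A zero-sample guarantee of $1-O(\sqrt{\ln k/k})$ is implicit in~\cite{hks}. Dinev and Weinberg~\cite{dw} showed that this order is optimal against an almighty adversary, who sees all random outcomes. Our zero-sample impossibility is for a fixed order. It uses the Ramsey reduction that Fu et al.~\cite{oblivious} applied for $k=1$, following~\cite{cdfs}.

\paragraph{Prophet Inequalities and Related Problems.}
Treating a value and its samples symmetrically is the central device in single-sample prophet inequalities~\cite{akw,rww}, and our pooling step is a form of it. Those results, and recent ones on allocation from few samples~\cite{fsw}, bound a total reward and give no guarantee for individual elements.

\section{Preliminaries}\label{sec:prelim}

We use the model of~\cite{dln}. Elements $1,\dots,n$ are indexed by their arrival order, which is fixed before any randomness is drawn. The vector $p\in[0,1]^n$ satisfies $\sum_ip_i\le k$ and is hidden from the scheme. At the start, the scheme receives $m$ samples from $\Ber(p_i)$ for each $i$; we let $Y_i\sim\Bin(m,p_i)$ count those equal to one. When $i$ arrives, the scheme sees $X_i\sim\Ber(p_i)$, and if $X_i=1$ it irrevocably accepts or rejects $i$. All samples and activations are independent. On every input, at most $k$ elements may be accepted.

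Let $A_i$ be the event that $i$ is accepted, $N_i$ the number of acceptances among the first $i$ elements, and $C_i=\Pr[A_i\mid X_i=1]$. The scheme is \emph{$c$-balanced on $p$} if $C_i\ge c$ whenever $p_i>0$. We define $\gamma_{k,m}$ as the supremum of those $c$ for which, for every $n$, some scheme is $c$-balanced on all admissible $p$. It will not matter for our bounds whether the scheme knows the order. The analogous quantity for schemes that know $p$ is $\gamma_k$, and $\eps_k=1-\gamma_k$. The guarantee of~\cite{alaei} and the correlation gap bound~\cite{yan} give
\begin{equation}\label{eq:epsk}
\frac1{e\sqrt k}\le e^{-k}\frac{k^k}{k!}\le\eps_k\le\frac1{\sqrt{k+3}}.
\end{equation}
For small $m$ we rely on the following result.

\begin{proposition}[{\cite[Theorem~4.2]{dln}}]\label{prop:single}
For every $k\ge1$, we have $\gamma_{k,1}\ge1-(\sqrt2+1/2)/\sqrt k$.
\end{proposition}

We write $x^+=\max\{x,0\}$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide positive absolute constants.

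\section{Known Activation Probabilities}\label{sec:known}

Both halves of Theorem~\ref{thm:main} require a finer understanding of the magician, which we develop first.

\subsection{The Benchmark and the Backward Walk}

Fix $\eps\in(0,1)$ and let $\gamma=1-\eps$. For integers $\ell$, define $h_\ell(t)=h_\ell(t;\eps)$ on $t\ge0$ by $h_\ell(t)=\gamma t-\ell$ for $\ell\le0$, and by
\begin{equation}\label{eq:ode}
h_\ell(0)=0,\qquad h_\ell'=(h_{\ell-1}-h_\ell-\eps)^+
\end{equation}
for $\ell\ge1$. The differential equation holds for $\ell\le0$ too. One may think of $h_\ell(t)$ as the expected number of acceptances beyond the first $\ell$, made by time $t$ by a magician who faces Poisson arrivals and rejects with probability $\eps$. Our $h_\ell$ is called $h_{\ell+1}$ in~\cite{dln}.

Set $t_\ell=0$ for $\ell\le0$. For $\ell\ge1$, define $t_\ell=t_\ell(\eps)$ by $h_{\ell-1}(t_\ell)=\eps$, and let $g_\ell=t_\ell-t_{\ell-1}$. The next lemma is proved in Appendix~\ref{app:structure}.

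\begin{lemma}\label{lem:structure}
For $\ell\ge1$, the time $t_\ell$ is well defined and $0<g_\ell\le1/\gamma$. The function $h_\ell$ is convex, vanishes on $[0,t_\ell]$, and is strictly increasing on $[t_\ell,\infty)$, where it satisfies $h_\ell'=h_{\ell-1}-h_\ell-\eps$.
\end{lemma}

\begin{proposition}[{\cite[Theorem~2]{jmz}; see \cite[Proposition~5.2]{dln}}]\label{prop:jmz}
We have $h_{k-1}(k;\eps_k)=\eps_k$. That is, $t_k(\eps_k)=k$.
\end{proposition}

We now give these functions a probabilistic meaning. Place a unit-rate Poisson process on the time axis. The \emph{backward walk} starts at a time $t$ and a \emph{level} $\ell$ with $t\ge t_\ell$. Time runs downward, and the level drops by one at each Poisson point. The walk stops as soon as the time equals $t_{\ell'}$, where $\ell'$ is its current level. It \emph{dies} if $\ell'\ge1$. Otherwise it has reached time $0$, and it \emph{survives} with reward $-\ell'$. Let $\sfs_\ell(t)$ be its survival probability, $\sfr_\ell(t)$ its expected reward (zero on death), and $\sfd_\ell(t)$ its expected duration. The following is also proved in Appendix~\ref{app:structure}.

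\begin{lemma}\label{lem:walk}
Each $h_\ell$ is continuously differentiable in $(t,\eps)$. For $t\ge t_\ell$,
\[
h_\ell=\sfr_\ell-\eps\sfd_\ell,\qquad h_\ell'=\gamma\sfs_\ell,\qquad \partial_\eps h_\ell=-\sfd_\ell,\qquad \sfd_\ell'=\sfd_{\ell-1}-\sfd_\ell+1.
\]
\end{lemma}

For $j\ge0$, a walk that is at level $\ell$ at time $t_j$ has \emph{height} $j-\ell$. Between $t_j$ and $t_{j-1}$ the height changes by an independent $\Poi(g_j)-1$. The walk dies exactly when its height is zero at some $t_j$ with $j\ge1$. If it survives, its reward is its height at $t_0=0$.

\subsection{Dependence on the Total Mass}

The time $t_k(\eps)$ is the total mass that the magician can handle with capacity $k$ and rejection probability $\eps$. Let $\mu_k=\mu_k(\eps)$ be the expected reward, conditional on survival, of the walk that starts at time $t_k$ with height $1$. The next lemma is the log-concavity mentioned in the introduction.

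\begin{lemma}\label{lem:logconcave}
For every $k\ge1$, we have $dt_k/d\ln\eps=\mu_k/\gamma$, and $t_k$ is a convex function of $\ln\eps$. Moreover, $\mu_k\ge\E[(\Poi(t_k)-k)^+]$.
\end{lemma}

\begin{proof}
Evaluate $\sfs,\sfr,\sfd$ at time $t_k$ and level $k-1$. By Lemma~\ref{lem:walk} and the implicit function theorem, the identity $h_{k-1}(t_k(\eps);\eps)=\eps$ gives $dt_k/d\eps=(1+\sfd)/(\gamma\sfs)$. The same identity says that $\eps(1+\sfd)=\sfr=\mu_k\sfs$. This proves the formula.

The law of the reward given survival is obtained from the point mass at $1$ as follows. For $j=k,\dots,1$, convolve with $\Poi(g_j)$, shift down by one, and, if $j>1$, condition on being positive. All the laws that arise are log-concave. Write $f\preceq\tilde f$ for the likelihood ratio order, meaning $f(y')\tilde f(y)\le f(y)\tilde f(y')$ whenever $y<y'$. This order implies the order of the means, and is preserved when the same one of our three operations is applied to both laws. Also, $f\preceq f*\Poi(g)$ when $f$ is log-concave. These facts are standard~\cite[Section~1.C]{ss}, and have two consequences.

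First, $\mu_k$ is non-decreasing as a function of each of $g_1,\dots,g_k$. Second, $\mu_k\ge\mu_{k-1}$ for $k\ge2$: after the step $j=k$ the law dominates the point mass at $1$, and the remaining steps are those that define $\mu_{k-1}$. By the second fact, $dg_j/d\ln\eps=(\mu_j-\mu_{j-1})/\gamma\ge0$ for all $j\ge1$, where $\mu_0=0$. By the first, $\mu_k$ is then non-decreasing in $\eps$. So is $1/\gamma$, and convexity follows.

Finally, let $\Pi\sim\Poi(t_k)$ count the points in $[0,t_k]$. On survival, the reward is $(\Pi-k+1)^+$. This quantity and the indicator of survival are both non-decreasing in the independent counts of the intervals $(t_{j-1},t_j]$. The Harris inequality gives $\mu_k\ge\E[(\Pi-k+1)^+]$.
\end{proof}

Set $\beta=\gamma_k\sqrt k/\mu_k(\eps_k)$. Since $\E[(\Poi(k)-k)^+]=ke^{-k}k^k/k!\ge\sqrt k/e$, we have $0<\beta\le e$. Define
\[
\psi(x)=\begin{cases}1+\beta x+16x^2,&x\ge-\beta/32,\\ 1-\beta^2/64,&x<-\beta/32.\end{cases}
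\]
This function is convex, differentiable and non-decreasing. It satisfies
\begin{equation}\label{eq:psi}
\tfrac78\le\psi(x)\le1+\beta x+16x^2,\qquad (1+x^+)\,\psi'(x)\le7\psi(x).
\end{equation}
For the last inequality, use $\psi'\le3$ when $x\le0$. When $x\ge0$, the bound $32x\le4+64x^2$ gives $(1+x)(\beta+32x)\le7+\beta x+96x^2$.

We use Lemma~\ref{lem:logconcave} through the following game. Let $q_1,\dots,q_R\in[0,1]$, and let $\xi_r\sim\Ber(q_r)$ be independent. A \emph{strategy} is a sequence $b_r\in\{0,1\}$ in which $b_r$ is determined by $\xi_1,\dots,\xi_{r-1}$. It \emph{takes} $V=\sum_rb_r\xi_r$ items.

\begin{lemma}\label{lem:sharp}
If $x$ is real and $\sum_rq_r\le k+x\sqrt k$, then every strategy satisfies
\[
\E[(V-k+1)^+]\le\eps_k\psi(x)\,(1+\E[V]).
\]
\end{lemma}

\begin{proof}
Let $\eps=\eps_k\psi(x)$. The claim is trivial if $\eps\ge1$, so assume $\eps<1$. We first show that
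\begin{equation}\label{eq:tk}
t_k(\eps)\ge k+x\sqrt k.
\end{equation}
By Lemma~\ref{lem:logconcave} and Proposition~\ref{prop:jmz}, $t_k(\eps')\ge k+(\sqrt k/\beta)\ln(\eps'/\eps_k)$ for all $\eps'\in(0,1)$. For $-\beta/32\le x\le1$ we have $e^{\beta x}\le1+\beta x+(e^\beta-1-\beta)x^2\le\psi(x)$, because $e^e<16$. This gives \eqref{eq:tk} for these $x$, and hence for smaller $x$, where $\psi$ is constant. For $x>1$, let $\eps'=e^\beta\eps_k$. Then $\eps\ge x\eps'$ and $t_k(\eps')\ge k+\sqrt k$. Lemma~\ref{lem:logconcave} gives $dt_k/d\ln\eps\ge t_k-k$, so $(t_k-k)/\eps$ is non-decreasing in $\eps$. Again \eqref{eq:tk} follows.

Next, by \eqref{eq:ode} and convexity, for $t\ge0$ and $q\in[0,1]$,
\[
(1-q)h_\ell(t)+q\max\{h_\ell(t),\,h_{\ell-1}(t)-\eps\}=h_\ell(t)+qh_\ell'(t)\le h_\ell(t+q).
\]
Since $h_\ell(0)=(-\ell)^+$, induction on $R$ gives $\E[(V-\ell)^+]-\eps\E[V]\le h_\ell(\sum_rq_r)$ for every $\ell$ and every strategy. For $\ell=k-1$, the right side is at most $h_{k-1}(t_k)=\eps$ by \eqref{eq:tk}.
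\end{proof}

\section{An \texorpdfstring{$m$}{m}-Sample OCRS}\label{sec:scheme}

We now describe our scheme, the \emph{Pooled Magician}. Assume $m\ge84$. For each element, let
\[
S_i=X_i+Y_i,\qquad q_i=\frac{S_i}{m+1},\qquad F_i=\sum_{j\ge i}Y_j,\qquad \lambda_i(f)=\sum_{j<i}q_j+\frac fm.
\]
Just before seeing $X_i$, the scheme knows $\Lambda_i=\lambda_i(F_i)$, an unbiased estimate of $\sum_jp_j$. It aims to reject with probability $\theta(\Lambda_i)$, where
\[
\theta(\lambda)=\frac{\eps_k}{1-42/m}\;\psi\Big(\frac{\lambda-k}{\sqrt k}\Big).
\]

For a law $\nu$ on the non-negative integers and a number $\theta\ge0$, define
\[
\alpha(y;\nu,\theta)=\min\Big\{1,\frac{(\nu([y,\infty))-\theta)^+}{\nu(y)}\Big\},
\]
with $\alpha=0$ if $\nu(y)=0$. Let $P_\theta\nu$ be the law obtained by moving a fraction $\alpha(y;\nu,\theta)$ of the mass at each $y$ to $y+1$. In words, the top $\theta$ of the mass stays and the rest moves up. The mass that moves from values at least $\ell$ is $(\nu([\ell,\infty))-\theta)^+$.

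The scheme keeps a table of laws $\nu_i^f$, indexed by integers $f\ge0$. Initially, each $\nu_1^f$ is the point mass at $0$. After element $i$, it sets
\begin{equation}\label{eq:update}
\nu_{i+1}^f=(1-q_i)\,\nu_i^{f+S_i}+q_i\,P_{\theta(\lambda_i(f+S_i-1))}\,\nu_i^{f+S_i-1},
\end{equation}
omitting the second term if $S_i=0$.

\begin{algorithm}[ht]
\caption{The Pooled Magician.}\label{alg:pooled}
\begin{algorithmic}[1]
\Require $Y_1,\dots,Y_n$
\State $N\gets0$
\For{$i=1,\dots,n$}
\State Declare $i$ \emph{open} with probability $\alpha\big(N;\nu_i^{F_i},\theta(\Lambda_i)\big)$
\If{$i$ is open and $X_i=1$}
\State Accept $i$ and set $N\gets N+1$
\EndIf
\State Compute the laws $\nu_{i+1}^f$ by \eqref{eq:update}
\EndFor
\end{algorithmic}
\end{algorithm}

The scheme does not need the order in advance, since $F_i$ is a sum over the elements not yet processed. Only entries with $f+\sum_{j<i}S_j\le(m+1)n$ are ever needed. So, given the constants $\eps_k$ and $\beta$, it uses polynomially many arithmetic operations.

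\begin{theorem}\label{thm:scheme}
Let $k\ge1$ and $m\ge84$. Algorithm~\ref{alg:pooled} never accepts more than $k$ elements. For every $p$ with $\sum_jp_j\le k$ and every $i$ with $p_i>0$,
\[
C_i\ge1-\Big(1+\frac{116}m\Big)\eps_k.
\]
\end{theorem}

The proof uses two lemmas. The first explains the table.

\begin{lemma}\label{lem:table}
For every $p$, the conditional law of $N_{i-1}$ given $(S_1,\dots,S_{i-1},F_i)$ is $\nu_i^{F_i}$.
\end{lemma}

\begin{proof}
We use induction; the case $i=1$ is clear. Both $N_{i-1}$ and the event that $i$ is open are determined by $(X_j,Y_j)_{j<i}$, $F_i$ and the scheme's coins. The pairs $(X_j,Y_j)_{j<i}$ and the coins are independent of $(X_i,Y_i,F_{i+1})$. Hence, given $S_1,\dots,S_{i-1}$ and $(X_i,Y_i,F_{i+1})$, the law of $N_i$ is $\nu_i^{F_i}$ if $X_i=0$, and $P_{\theta(\Lambda_i)}\nu_i^{F_i}$ if $X_i=1$.

Now condition only on $S_1,\dots,S_i$ and $F_{i+1}=f$. The $m+1$ observations of element $i$ are exchangeable, so $X_i=1$ with probability $q_i$. Since $F_i=f+S_i-X_i$, averaging gives \eqref{eq:update}.
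\end{proof}

The second lemma will give feasibility. It concerns the game of Lemma~\ref{lem:sharp}, with prices that fluctuate. Let $W_r=\sum_{l\le r}(\xi_l-q_l)$.

\begin{lemma}\label{lem:game}
If $q_1,\dots,q_R\in[0,1]$ have sum at most $\lambda$, then every strategy satisfies
\[
\E\Big[(V-k+1)^+-\sum_rb_r\xi_r\,\theta\Big(\lambda-\frac{W_r}m\Big)\Big]\le\theta(\lambda).
\]
\end{lemma}

\begin{proof}
Let $s=\sum_rq_r$ and $x=(\lambda-k)/\sqrt k$. Define
\[
T_r=\sum_{l\le r}q_l,\qquad U_r=\sum_{l\le r}b_lq_l,\qquad V_r=\sum_{l\le r}b_l\xi_l,\qquad M_r=V_r-U_r,
\]
and write $U=U_R$ and $M=M_R$. Then $M_r$ is a martingale, and $\E[M^2]\le\E[U]=\E[V]$.

\emph{The player never falls far behind.} By \eqref{eq:epsk} and \eqref{eq:psi}, every price is at least $1/(4\sqrt k)$. Suppose that, before round $r$,
\[
k-1-V_{r-1}\ge s-T_{r-1}+\sqrt k.
\]
The final reward is then at most $(M-M_{r-1}-\sqrt k)^+\le(M-M_{r-1})^2/(4\sqrt k)$. Its conditional expectation is at most that of $(V-V_{r-1})/(4\sqrt k)$, and so at most the expected future payments. Thus stopping for good at this point does not lower the objective. We may therefore assume that
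\begin{equation}\label{eq:lag}
b_r=1\quad\Longrightarrow\quad T_{r-1}-V_{r-1}\le(x^++2)\sqrt k.
\end{equation}

\emph{The player gains little from the fluctuations.} We claim that
\begin{equation}\label{eq:fluct}
\E\Big[\sum_rb_r\xi_rW_r\Big]\le6(1+x^+)\sqrt k\,(1+\E[V]).
\end{equation}
Let $L=\max_{0\le r\le R}\sum_{l\le r}(1-b_l)(\xi_l-2q_l)$. Since $\E[e^{\xi_l-2q_l}]\le e^{(e-3)q_l}\le1$, the exponentials of these sums form a supermartingale. Hence $\Pr[L\ge y]\le e^{-y}$ for $y\ge0$. Splitting $W_r$ according to the value of $b_l$ gives
\[
W_r\le M_r+L+(T_r-U_r)=2M_r+L+(T_r-V_r).
\]
Using $W_r\le W_{r-1}+1$ and \eqref{eq:lag}, we obtain
\[
\E\sum_rb_r\xi_rW_r\le\E\sum_rb_rq_r(W_{r-1}+1)\le2\,\E\sum_rb_rq_rM_{r-1}+\E[UL]+(x^++3)\sqrt k\,\E[U].
\]
By the martingale property, Cauchy--Schwarz and $U\le s$,
\[
\E\sum_rb_rq_rM_{r-1}=\E[UM]\le\sqrt{s\E[U]}\sqrt{\E[U]}=\sqrt s\,\E[U].
\]
With $y=\ln(1+s)\le\sqrt s$, we also have $\E[UL]\le y\E[U]+s\E[(L-y)^+]\le\sqrt s\,\E[U]+1$. Since $\sqrt s\le(1+x^+)\sqrt k$, inequality \eqref{eq:fluct} follows.

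\emph{Conclusion.} By convexity, $\theta(\lambda-W_r/m)\ge\theta(\lambda)-\theta'(\lambda)W_r/m$. By \eqref{eq:psi}, we have $0\le6(1+x^+)\sqrt k\,\theta'(\lambda)\le42\,\theta(\lambda)$. The expected payment is thus at least
\[
\theta(\lambda)\E[V]-\frac{42}m\theta(\lambda)(1+\E[V]).
\]
By Lemma~\ref{lem:sharp}, the expected reward is at most $(1-42/m)\,\theta(\lambda)(1+\E[V])$. The difference is $\theta(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scheme}]
We begin with feasibility. Fix any values of $S_1,\dots,S_n$, and let $H_\ell(\nu)=\sum_y\nu(y)(y-\ell)^+$. Since $\nu([\ell,\infty))=H_{\ell-1}(\nu)-H_\ell(\nu)$, we have
\[
H_\ell(P_\theta\nu)=\max\{H_\ell(\nu),\,H_{\ell-1}(\nu)-\theta\}.
\]
Applying $H_\ell$ to \eqref{eq:update} therefore gives the dynamic program of a game that visits the elements in reverse. From the entry $(i+1,f)$, draw $\xi\sim\Ber(q_i)$ and move to the entry $(i,f')$, where $f'=f+S_i-\xi$. If $\xi=1$, the player may pay $\theta(\lambda_i(f'))$ to lower $\ell$ by one. On reaching $i=1$, the player collects $(-\ell)^+$. Because $S_i=(m+1)q_i$,
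\[
\lambda_i(f')=\lambda_{i+1}(f)-\frac{\xi-q_i}m.
\]
Thus $H_{k-1}(\nu_i^f)$ is the optimal value of the game in Lemma~\ref{lem:game}, with probabilities $q_{i-1},\dots,q_1$ and $\lambda=\lambda_i(f)\ge\sum_{j<i}q_j$. Consequently
\[
\nu_i^f([k,\infty))\le H_{k-1}(\nu_i^f)\le\theta(\lambda_i(f))\qquad\text{for all }i,f.
\]
It follows that $\alpha(y;\nu_i^f,\theta(\lambda_i(f)))=0$ for $y\ge k$. So no element is open once $k$ have been accepted.

We turn to balance. By Lemma~\ref{lem:table}, element $i$ is open with conditional probability $(1-\theta(\Lambda_i))^+$. Being open is independent of $X_i$, so $C_i\ge1-\E[\theta(\Lambda_i)]$. The estimate $\Lambda_i$ has mean $\sum_jp_j\le k$ and variance at most $k/m$. By the monotonicity of $\psi$ and \eqref{eq:psi},
\[
\E\,\psi\Big(\frac{\Lambda_i-k}{\sqrt k}\Big)\le\E\,\psi\Big(\frac{\Lambda_i-\E\Lambda_i}{\sqrt k}\Big)\le1+\frac{16}m.
\]
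Finally, $(1+16/m)/(1-42/m)\le(1+16/m)(1+84/m)\le1+116/m$ for $m\ge84$.
\end{proof}

The upper bound in Theorem~\ref{thm:main} follows. For $m\ge84$, use Theorem~\ref{thm:scheme} and $\eps_k\le1/\sqrt k$. For $1\le m<84$, Proposition~\ref{prop:single} gives $\gamma_k-\gamma_{k,m}\le2/\sqrt k\le170/(m\sqrt k)$.

\section{A Matching Impossibility}\label{sec:lower}

We next prove the lower bound in Theorem~\ref{thm:main}, in the following stronger form.

\begin{theorem}\label{thm:lower}
There is an absolute constant $\delta>0$ with the following property. Let $k\ge2$ and $m\ge1$, and let $n$ be sufficiently large in terms of $k$ and $m$. Then no OCRS with $m$ samples per element is $(\gamma_k-\delta/(m\sqrt k))$-balanced on all $p\in[0,1]^n$ with $\sum_ip_i=k$, even if it knows the order.
\end{theorem}

In this section $\eps=\eps_k$ and $\gamma=\gamma_k$, so $t_k=k$. By \eqref{eq:epsk}, $\eps\asymp1/\sqrt k$ and $1/\gamma\le\min\{2,\,1+2/\sqrt k\}$. Since $g_j\le1/\gamma$, we have $j-(k-j)(1/\gamma-1)\le t_j\le j/\gamma$, and hence
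\begin{equation}\label{eq:tj}
|t_j-j|\le2\sqrt k\qquad(0\le j\le k).
\end{equation}
Let $j_0=\lceil k/4\rceil$, $j_1=\lceil k/2\rceil$ and $J=\{j_0,\dots,j_1\}$. Set $a=t_{j_0}$ and $b=k-t_{j_1}$. Because $k\ge2$, we have $1\le j_0\le j_1\le k-1$, so $a,b>0$. Together with \eqref{eq:tj} for large $k$, this gives $a,b\asymp k$ for all $k\ge2$.

We need two estimates on the backward walk, proved in Appendix~\ref{app:walk}.

\begin{lemma}\label{lem:growth}
We have $\sfd_{k-1}(k)\lesssim\sqrt k$. For $j\in J$ and $0\le z\le\sqrt k$,
\[
h_j(t_j+z)\asymp\frac{z^2}{\sqrt k},\qquad \sfd_j(t_j+z)\lesssim z\sqrt k.
\]
\end{lemma}

\begin{lemma}\label{lem:death}
There is an absolute constant $K$ such that the following event $G$ has probability $\gtrsim1/\sqrt k$. The walk started at time $k$ and level $k-1$ has height at most $K\sqrt k$ at time $t_{j_1}$, and dies at $t_j$ for some $j\in J$.
\end{lemma}

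Let $\kappa_j$ be the probability of dying at $t_j$ conditional on $G$, so $\sum_{j\in J}\kappa_j=1$.

\paragraph{The instances.}
Let $\sigma=\sigma_0\sqrt{k/m}$, where the absolute constant $\sigma_0\in(0,1/2]$ is small enough that $4\sigma\le\min\{a,b\}$. For $z\in\{0,\sigma,2\sigma\}$, define an increasing bijection of $[0,k]$ and an instance by
\[
\varphi_z(t)=t+z\min\Big\{\frac ta,\,1,\,\frac{k-t}b\Big\},\qquad p^z_i=\varphi_z\Big(\frac{ik}n\Big)-\varphi_z\Big(\frac{(i-1)k}n\Big).
\]
Each instance has total mass $k$, and $\varphi_z(t_j)=t_j+z$ for $j\in J$. We write $\E_z$ for expectation under $p^z$. We will track the statistic
\[
Q=\sum_{j\in J}\kappa_j\,\big(N_{\lfloor nt_j/k\rfloor}-j\big)^+\in[0,k].
\]

\begin{lemma}\label{lem:rigid}
Let $\Delta>0$. Suppose that, for infinitely many $n$, there is a scheme that is $(\gamma-\Delta)$-balanced on all three instances. Then, along a subsequence, each $\E_z[Q]$ converges to a limit $\Phi(z)$, and
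\[
-C\Delta z\sqrt k\;\le\;\Phi(z)-\sum_{j\in J}\kappa_jh_j(t_j+z)\;\le\;C\Delta k
\]
for an absolute constant $C$.
\end{lemma}

\begin{proof}
We first pass to a limit as in~\cite[Lemma~5.1]{dln}. Fix $z$. For $-1\le\ell\le k-1$, interpolate linearly the values $\E_z[(N_i-\ell)^+]$ at the points $\varphi_z(ik/n)$. The $i$-th increment equals $\Pr[A_i,\,N_{i-1}\ge\ell]$, which lies in $[0,p_i^z]$. Since $X_i$ is independent of $N_{i-1}$ and $C_i\ge\gamma-\Delta$, this increment is at least
\[
p_i^z\big(\Pr[N_{i-1}\ge\ell]-\eps-\Delta\big).
\]
Here $\Pr[N_{i-1}\ge\ell]=\E_z[(N_{i-1}-\ell+1)^+]-\E_z[(N_{i-1}-\ell)^+]$. Also, $\Pr[N_{n-1}=k]\le1-C_n\le\eps+\Delta$. By the Arzel\`a--Ascoli theorem, along one subsequence for all three $z$, the interpolants converge uniformly to non-negative $1$-Lipschitz functions $H_\ell$ on $[0,k]$. They satisfy $H_0(0)=0$, $H_{-1}=H_0+1$, and
\[
H_\ell'\ge H_{\ell-1}-H_\ell-\eps-\Delta\quad\text{a.e.}\quad(0\le\ell\le k-1),\qquad H_{k-1}(k)\le\eps+\Delta.
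\]
Moreover, $\E_z[Q]$ converges to $\Phi(z)=\sum_j\kappa_jH_j(t_j+z)$.

For $0\le\ell\le k-1$ and $t\in[t_\ell,k]$, let $D_\ell=H_\ell-h_\ell+\Delta\sfd_\ell$. Then $D_0(t)=H_0(t)-(\gamma-\Delta)t\ge0$. For $\ell\ge1$, Lemmas~\ref{lem:structure} and~\ref{lem:walk} give $D_\ell(t_\ell)=H_\ell(t_\ell)\ge0$ and $D_\ell'\ge D_{\ell-1}-D_\ell$ almost everywhere. Hence
\begin{equation}\label{eq:super}
D_\ell(t)\ge e^{-(t-u)}D_\ell(u)+\int_u^te^{-(t-v)}D_{\ell-1}(v)\,dv\qquad(t_\ell\le u\le t\le k).
\end{equation}
By induction, $D_\ell\ge0$. With the bound on $\sfd_j$ in Lemma~\ref{lem:growth}, this proves the left inequality of the lemma.

For the right inequality, consider the backward walk from time $k$ and level $k-1$, modified to stop when the time equals $\varphi_z(t_\ell)$, where $\ell$ is its current level. Note that $\varphi_z(t_\ell)\ge t_\ell$. Let $\kappa_j^z$ be the probability that it stops at level $j$. Apply \eqref{eq:super} with $u=\varphi_z(t_\ell)$ for $\ell=k-1,\dots,1$ in turn, and drop non-negative terms. This gives
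\begin{equation}\label{eq:dual}
\sum_{j\in J}\kappa_j^z\,D_j(t_j+z)\le D_{k-1}(k)\le\Delta\big(1+\sfd_{k-1}(k)\big)\lesssim\Delta\sqrt k,
\end{equation}
where we used $h_{k-1}(k)=\eps$.

It remains to compare $\kappa^z$ with $\kappa$. After the time change $\varphi_z^{-1}$, the modified walk is the original walk driven by a Poisson process of intensity $\varphi_z'$. This intensity is $1-z/b$ on $(t_{j_1},k)$ and $1$ on $(t_{j_0},t_{j_1})$. So on $(t_{j_0},k)$ the process has density $e^z(1-z/b)^\Pi$ with respect to the unit-rate process, where $\Pi$ counts the points in $(t_{j_1},k)$. On $G$, the height bound and \eqref{eq:tj} give
\[
\Pi\le k-j_1+K\sqrt k\le b+(K+2)\sqrt k.
\]
Since $z/b\le1/2$, the logarithm of the density on $G$ is at least
\[
z-\Pi\Big(\frac zb+\frac{z^2}{b^2}\Big)\ge-\frac{(K+2)\sqrt k\,z}b-\frac{\Pi z^2}{b^2}.
\]
This is bounded below by an absolute constant, because $z\le\sqrt k$, $b\asymp k$ and $\Pi\lesssim k$. Therefore $\kappa_j^z\gtrsim\kappa_j\Pr[G]\gtrsim\kappa_j/\sqrt k$. Substituting into \eqref{eq:dual} and using $H_j-h_j\le D_j$ completes the proof.
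\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\delta\in(0,1]$ and $\Delta=\delta/(m\sqrt k)$, and suppose that $(\gamma-\Delta)$-balanced schemes exist for infinitely many $n$. Below, $c$ and $C$ denote positive absolute constants that do not depend on $\delta$. Since $\sigma^2/\sqrt k=\sigma_0^2\sqrt k/m$ and $\Delta k=\delta\sqrt k/m$, Lemmas~\ref{lem:growth} and~\ref{lem:rigid} give
\begin{equation}\label{eq:three}
\Phi(0)\le C\delta\frac{\sqrt k}m,\qquad \Phi(\sigma)\ge(c-C\delta)\frac{\sqrt k}m,\qquad \Phi(2\sigma)\le C\frac{\sqrt k}m.
\end{equation}

Let $\omega$ be the array of all $(m+1)n$ samples and activations, $P_z(\omega)$ its probability under $p^z$, and $B$ its number of ones. We have $p_i^0=k/n$ and $p_i^\sigma=(p_i^0+p_i^{2\sigma})/2$. Also $p_i^{2\sigma}=(1+u_i)p_i^0$, where $|u_i|\le2\sigma/\min\{a,b\}\le1/2$, so that $u_i^2\lesssim1/(mk)$. Consider the ratio $P_\sigma(\omega)/\sqrt{P_0(\omega)P_{2\sigma}(\omega)}$. An entry of element $i$ that equals one contributes the factor $(1+u_i/2)/\sqrt{1+u_i}\le e^{u_i^2/4}$. An entry that equals zero contributes $1+O(k^2/n^2)$. Thus, as $n\to\infty$, uniformly in $\omega$,
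\[
P_\sigma(\omega)\le(1+o(1))\exp\Big(\frac{CB}{mk}\Big)\sqrt{P_0(\omega)P_{2\sigma}(\omega)}.
\]

Fix a constant $L\ge3$. Since $\E_\sigma[e^B]\le e^{2(m+1)k}$ and $Q\le k$, the event $B>L(m+1)k$ contributes at most
\[
ke^{-(L-2)(m+1)k}\le e^{3-L}\,ke^{-(m+1)k}\le e^{3-L}/m
\]
to $\E_\sigma[Q]$. The conditional expectation of $Q$ given $\omega$ is the same non-negative function on all three instances. Applying Cauchy--Schwarz on the complementary event and letting $n\to\infty$, we get
\[
\Phi(\sigma)\le e^{2CL}\sqrt{\Phi(0)\Phi(2\sigma)}+e^{3-L}/m.
\]
By \eqref{eq:three}, this implies $c-C\delta\le Ce^{2CL}\sqrt\delta+e^{3-L}$. Choose $L$ so that $e^{3-L}\le c/2$. The inequality then fails once $\delta$ is a small enough absolute constant.
\end{proof}

\section{Zero Samples}\label{sec:zero}

Finally, we treat schemes with no information about $p$.

\begin{theorem}\label{thm:zero}
As $k\to\infty$, we have $1-\gamma_{k,0}=(1+o(1))\sqrt{\ln k/k}$.
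\end{theorem}

\begin{proof}
For the scheme, let $d=\lceil\sqrt{k\ln k}\rceil$. Choose a uniformly random $k$-subset of $\{1,\dots,k+d\}$, and accept the $j$-th active element exactly when $j$ is in this subset. By Bernstein's inequality,
\[
1-C_i\le\frac d{k+d}+\Pr\Big[\sum_{j<i}X_j\ge k+d\Big]\le\frac dk+\exp\Big(-\frac{d^2}{2k+2d/3}\Big)=\sqrt{\frac{\ln k}k}+O\Big(\frac1{\sqrt k}\Big).
\]

For the impossibility, suppose that $(1-\eps)$-balanced schemes exist for all $n$. Fix $\zeta\in(0,1)$, and let $d=\lfloor\sqrt{(1-\zeta)k\ln k}\rfloor$ and $R=k+d$. For a non-empty set $T$, let $f(T)$ be the probability that $\max T$ is accepted when the active elements up to $\max T$ are exactly those of $T$. As in~\cite{oblivious}, we apply Ramsey's theorem. Given $N\ge R$ and $\eta>0$, for large $n$ there are a set $I$ of $N$ elements and numbers $a_1,\dots,a_R\in[0,1]$ such that
\[
a_{|T|}\le f(T)\le a_{|T|}+\eta\qquad\text{for all }T\subseteq I\text{ with }1\le|T|\le R.
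\]

Feasibility on an input with $R$ active elements in $I$ gives $\sum_ja_j\le k$. For $j\le k$, the instance with $p_i=1$ on $j$ elements of $I$ and zero elsewhere gives $a_j\ge1-\eps-\eta$. The instance with $p_i=k/N$ on $I$, applied to the last element of $I$, gives
\[
\sum_{j=k}^{R-1}\Pr[\Bin(N-1,k/N)=j]\,(1-a_{j+1}-\eta)\le\eps.
\]
Let $N\to\infty$ and $\eta\to0$ along a subsequence on which the $a_j$ converge. The binomial probabilities tend to Poisson ones, and for $k\le j<R$,
\[
\Pr[\Poi(k)=j]\ge\frac{e^{-d^2/(2k)}}{e\sqrt k}\ge\frac{k^{-1+\zeta/2}}e.
\]
So the limits satisfy $\sum_{j>k}a_j\ge d-e\eps k^{1-\zeta/2}$. Therefore $k\ge k(1-\eps)+d-e\eps k^{1-\zeta/2}$, that is,
\[
\eps\ge\frac{d/k}{1+ek^{-\zeta/2}}=(1-o(1))\sqrt{\frac{(1-\zeta)\ln k}k}.
\]
Since $\zeta$ is arbitrary, the theorem follows.
\end{proof}

With \eqref{eq:epsk}, this shows that $\gamma_k-\gamma_{k,0}\asymp\sqrt{\ln k/k}$ for large $k$. For the finitely many other $k\ge2$, the gap is positive by Theorem~\ref{thm:lower}. This justifies the entry for $m=0$ in the introduction.

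\section*{AI Disclosure Statement}

The new results, their proofs and the text of this paper were produced by an AI system (Claude).

\appendix
\section{Missing Proofs}

\subsection{Proofs of Lemmas~\ref{lem:structure} and~\ref{lem:walk}}\label{app:structure}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
We use induction on $\ell\ge1$. The function $h_{\ell-1}$ is convex, zero on $[0,t_{\ell-1}]$, and strictly increasing afterwards. So $t_\ell>t_{\ell-1}$ is well defined. We claim that
\begin{equation}\label{eq:integral}
h_\ell(t)=\int_0^te^{-(t-u)}\big(h_{\ell-1}(u)-\eps\big)^+du.
\end{equation}
The right side vanishes on $[0,t_\ell]$, and solves the linear equation $y'=h_{\ell-1}-y-\eps$ on $[t_\ell,\infty)$. For $t>t_\ell$ its derivative is
\begin{equation}\label{eq:derivative}
\int_0^{t-t_\ell}e^{-u}\,h_{\ell-1}'(t-u)\,du,
\end{equation}
which is positive and non-decreasing in $t$. Hence it solves \eqref{eq:ode}, whose solution is unique, and it has the stated properties.

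To bound $g_\ell$, we show that $h_{\ell+1}(t+1/\gamma)\ge h_\ell(t)$ for all $\ell\ge-1$ and $t\ge0$. Equality holds for $\ell=-1$. Formula \eqref{eq:integral} is also valid for $\ell=0$, by direct computation. The induction step follows by restricting the integral for $h_{\ell+1}(t+1/\gamma)$ to $u\ge1/\gamma$. In particular, $h_\ell(t_\ell+1/\gamma)\ge h_{\ell-1}(t_\ell)=\eps$ for $\ell\ge1$, so $g_{\ell+1}\le1/\gamma$. Finally, $g_1=\eps/\gamma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:walk}]
For $\ell\le0$ we have $\sfs_\ell=1$, $\sfr_\ell(t)=t-\ell$ and $\sfd_\ell(t)=t$, and the claims are immediate. Let $\ell\ge1$ and $t\ge t_\ell$, and write $\mathcal If(t)=\int_{t_\ell}^te^{-(t-u)}f(u)\,du$. Conditioning on the first Poisson point that the walk meets gives
\[
\sfs_\ell=\mathcal I\sfs_{\ell-1},\qquad \sfr_\ell=\mathcal I\sfr_{\ell-1},\qquad \sfd_\ell=\mathcal I(\sfd_{\ell-1}+1).
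\]
The last of these gives the equation for $\sfd_\ell'$. On the other hand, \eqref{eq:integral} and \eqref{eq:derivative} say that $h_\ell=\mathcal I(h_{\ell-1}-\eps)$ and $h_\ell'=\mathcal Ih_{\ell-1}'$.

By induction $h_{\ell-1}$ is continuously differentiable, and $t_\ell$ is continuous in $\eps$. The integrand of \eqref{eq:integral} is locally Lipschitz in $\eps$, and differentiable in $\eps$ except at $u=t_\ell$. So $h_\ell$ is continuously differentiable, with $\partial_\eps h_\ell=\mathcal I(\partial_\eps h_{\ell-1}-1)$. The three identities for $h_\ell$ now follow by induction.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:growth} and~\ref{lem:death}}\label{app:walk}

Here $\eps=\eps_k$ and $\rho=1/\gamma_k$, so $1<\rho\le2$ and $\rho-1\le2/\sqrt k$. Start the backward walk at some time $t_j$ with height $y\ge1$. For $w<j$, let $Z_w$ be its height at time $t_{j-w}$, set to zero after death. We first show that, for $w\le k$,
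\begin{equation}\label{eq:moments}
\Pr[Z_w>0]\lesssim\frac y{\sqrt{w+1}},\qquad \E[Z_w]\lesssim y,\qquad \E[Z_w^2]\lesssim y^2+y\sqrt w.
\end{equation}
All the $g_j$ are at most $\rho$. By a monotone coupling, it is enough to treat the walk with independent steps $\Poi(\rho)-1$, absorbed at $0$ at time $\tau$. The hitting time theorem~\cite{hitting} for walks with integer steps at least $-1$ states that
\[
\Pr[\tau=w]=\frac yw\Pr[y+\Poi(\rho w)-w=0]\lesssim\frac y{w^{3/2}}.
\]
Also, $\Pr[\tau=\infty]\le y\vartheta$, where $\vartheta$ is the survival probability of a branching process with $\Poi(\rho)$ offspring. From $\rho\vartheta=-\ln(1-\vartheta)\ge\vartheta+\vartheta^2/2$ we get $\vartheta\le2(\rho-1)$. This proves the first bound in \eqref{eq:moments}. The other two follow by summing
\begin{align*}
\E[Z_{w+1}]-\E[Z_w]&=(\rho-1)\Pr[Z_w>0],\\
\E[Z_{w+1}^2]-\E[Z_w^2]&=2(\rho-1)\E[Z_w]+\big(\rho+(\rho-1)^2\big)\Pr[Z_w>0].
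\end{align*}

For $j\ge1$, let $\pi_j(y)$ be the survival probability from height $y$ at time $t_j$. It is non-decreasing in $y$, and $\pi_j(0)=0$. The convex function $h_{j-1}$ rises from $0$ to $\eps$ over an interval of length $g_j\le1/\gamma$ that ends at $t_j$. Hence $\gamma\pi_j(1)=h_{j-1}'(t_j)\ge\eps\gamma$, that is,
\begin{equation}\label{eq:survive}
\pi_j(1)\ge\eps\qquad\text{for every }j\ge1.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
For $1\le j\le k$, the expected duration from height $y$ at time $t_j$ is at most $\rho\sum_{w<j}\Pr[Z_w>0]\lesssim y\sqrt k$. In particular, $\sfd_{k-1}(k)\lesssim\sqrt k$.

Now fix $j\in J$. By \eqref{eq:moments}, $\pi_j(y)\lesssim y/\sqrt k$ for all $y$. We claim that this is tight for $1\le y\le y_0$, where $y_0=\lfloor\sqrt k\rfloor$. Let $w=\lfloor cy^2\rfloor$ for a small absolute constant $c\in(0,1)$, and start a walk at time $t_{j+w}$ with height $1$. By \eqref{eq:survive} and \eqref{eq:moments},
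\[
\eps\le\E[\pi_j(Z_w)]\le\frac{C\pi_j(y)}{\sqrt{w+1}}+\frac C{\sqrt k}\,\E\big[Z_w\mathbf 1_{\{Z_w>y\}}\big]
\]
for an absolute constant $C$. The last expectation is zero if $w=0$. Otherwise it is at most $\E[Z_w^2]/y\lesssim\sqrt w/y\le\sqrt c$. So for small $c$ the last term is at most $\eps/2$, and $\pi_j(y)\gtrsim\eps\sqrt{w+1}\gtrsim y/\sqrt k$, as claimed. Altogether,
\[
\min\{y,y_0\}\lesssim\sqrt k\,\pi_j(y)\lesssim y\qquad(y\ge0).
\]

A walk started at time $t_j+z$ and level $j$ always reaches time $t_j$, where its height is $\Poi(z)$. This gives $\sfd_j(t_j+z)\lesssim z+z\sqrt k$, and
\[
h_j'(t_j+z)=\gamma\,\E[\pi_j(\Poi(z))].
\]
The function $z\mapsto\E[\min\{\Poi(z),y_0\}]$ is concave, vanishes at $0$, and is at least $y_0/2$ at $z=2y_0$. So it is at least $z/4$ for $z\le\sqrt k\le2y_0$. Thus $h_j'(t_j+z)\asymp z/\sqrt k$ in this range, and integrating finishes the proof.
\end{proof}

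\begin{proof}[Proof of Lemma~\ref{lem:death}]
The walk starts at time $t_k=k$ with height $1$. Let $Z$ be its height at $t_{j_1}$, set to zero after death. By \eqref{eq:survive}, $\Pr[Z\ge1]\ge\eps$. By \eqref{eq:moments}, $\E[Z]\lesssim1$. Markov's inequality gives an absolute constant $K$ with $\Pr[1\le Z\le K\sqrt k]\ge\eps/2$.

Let $w=j_1-j_0$, so $k/4-1\le w\le k$. On the event above, the walk dies at one of $t_{j_1-1},\dots,t_{j_0}$ whenever $(t_{j_0},t_{j_1})$ contains at most $w-K\sqrt k$ points. The number of these points is independent of $Z$, and is Poisson with mean at most $\rho w\le w+2\sqrt k$. By the central limit theorem, the required bound holds with probability $\gtrsim1$ once $k$ exceeds an absolute constant. For such $k$, we get $\Pr[G]\gtrsim\eps\gtrsim1/\sqrt k$.

For each of the finitely many remaining $k\ge2$, it is enough that $\Pr[G]>0$. With positive probability, there is exactly one point in $(t_{j-1},t_j)$ for each $j_1+2\le j\le k$, and none in $(t_{j_1},t_{j_1+1})$. The walk then dies at $t_{j_1}$, and $G$ occurs.
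\end{proof}

\end{document}
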